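\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[a4paper,margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{ass}{Assumption}
\newtheorem{dfn}{Definition}
\newcommand{\M}{\mathcal M}

\title{When does a marriage market have a long run?\\ Reversibility, stability and the cost of divorce}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Dynamic matching models are used to predict the long-run effects of family law, although little is known about whether their equilibria settle down.
We resolve this question for logit marriage markets with transferable utility, endogenous divorce and remarriage.
Fix a menu of unions and the costs of moving between them.
Every market on that menu has a unique stationary equilibrium, at every discount factor, if and only if the costs satisfy Kolmogorov's reversibility criterion.
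In that case all equilibrium paths converge to it exponentially, and it solves a static concave programme.
With unrestricted type transitions, by contrast, arbitrary dynamics can be approximated.
The static programme gives a criterion for when cheaper divorce raises the number of married couples, and a ceiling on the increase that holds whatever the heterogeneity of the population.
\end{abstract}

\noindent Keywords: marriage markets, divorce costs, repeated matching, global stability, reversibility

\noindent JEL codes: C61, C62, C78, J12.

\section{Introduction}

A change in divorce law takes decades to work through a population. Couples who separate return to the marriage market, their return alters everybody else's outside option, and this in turn alters who marries and who separates. Policy evaluation therefore turns on long-run predictions. \citet{HK}, for instance, estimate a repeated matching model around the Dutch ``flash divorce'' episode. They simulate it to 2040 under two cost regimes and conclude from the endpoints that cheaper divorce sustains marriage.

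Reading such endpoints as long-run effects presumes that the market converges, and that its limit does not depend on where it started. Establishing this is hard for two reasons. First, although the equilibrium path solves a concave planning problem, a steady state of a discounted problem need not maximise anything. Second, the classical remedy is a turnpike theorem, which requires the discount factor to exceed a threshold that depends on all the other parameters. That is of little help when marriages last far longer than the horizon implied by a discount factor of $0.9$.

In this paper we find the condition that decides the matter. Consider a menu of unions, such as cohabitation and marriage with various divisions of labour. Call it \emph{reversible} if every cycle of moves, say from singlehood to cohabitation to marriage and back to singlehood, costs the same in both directions. The basic model, in which singles marry and couples divorce, is reversible for all wedding and divorce costs.

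We obtain four results. First, a reversible market has a unique stationary equilibrium, which attracts every equilibrium path at an exponential rate and solves a static concave programme (Theorem~\ref{t:main}). This holds for any number of types, any surpluses and any discount factor. Second, reversibility is necessary: every other menu supports a market with two stationary equilibria (Theorem~\ref{t:iff}). If marriage can only be reached through cohabitation, this happens at every discount factor above one half. Third, if types follow arbitrary match-dependent kernels, equilibrium paths can approximate any prescribed dynamics (Theorem~\ref{t:any}). Fourth, in reversible markets we characterise and bound the long-run effect of divorce costs on marriage (Theorem~\ref{t:div}).

Our model builds on the logit matching framework of \citet{CS} and \citet{GS}. \citet{Choo} and \citet{GJR} estimate stationary dynamic marriage models. The closest theoretical work is \citet{CFG}, who show that equilibria of repeated matching games solve a planner's problem and that a stationary equilibrium exists. To our knowledge, no earlier result says when it is unique or when it is reached. Multiple steady states are known to arise from search externalities in remarriage \citep[ch.~10]{BCW}. Our markets are frictionless and efficient.

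In growth theory, \citet{Sch} proves stability for patient planners, and \citet{BM} show that arbitrary dynamics can be optimal for impatient ones. \citet{MS} and \citet{DM} show that symmetry of the return function restricts optimal dynamics. Our starting point is that logit matching has a hidden symmetry of this kind, which appears once a particular multiple of population entropy is added to welfare. Reversibility is the criterion familiar from Markov chains \citep{Kelly}. Entropy as a Lyapunov function is classical for chemical reactions, where nobody looks ahead \citep{HJ}. From that literature we also borrow the device of fixing the ratios between two steady states before solving for their levels \citep{Feinberg}. The role of discounting in our comparative statics has a precedent in work on firing costs \citep{Bertola}.

Section~\ref{s:menu} describes menus of unions and Section~\ref{s:model} the model. Section~\ref{s:res} states and discusses the results, and Section~\ref{s:con} concludes. All proofs are in the Appendix.

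\section{Institutional context}\label{s:menu}

We summarise family law by a \emph{menu}. It lists forms of union $j=1,\dots,J$, with $j=0$ denoting two singles, and a cost $c(j,j')\in\mathbb R\cup\{\infty\}$ of moving from $j$ to $j'$, where $c(j,j)=0$. A move is feasible if its cost is finite. Every union can be dissolved, so $c(j,0)<\infty$, and every form can be reached from $0$ by a sequence of feasible moves.

\begin{dfn}\label{d:menu}
A cost matrix $c$ is \emph{reversible} if the reverse of every feasible move is feasible, and there is a function $\chi$ such that $c(j,j')-c(j',j)=\chi(j')-\chi(j)$ for all feasible moves.
\end{dfn}

Equivalently, all moves are two-way and every feasible conversion $j\to j'$ satisfies
\[
c(0,j)+c(j,j')+c(j',0)=c(0,j')+c(j',j)+c(j,0).
\]
A menu without direct conversions between forms is always reversible. So is a two-way menu whose costs consist of entry fees, exit fees and symmetric switching costs. The \emph{cohabitation-first} menu is not. It has two forms, cohabitation ($1$) and marriage ($2$), and its feasible moves are $0\to1$, $1\to0$, $1\to2$ and $2\to0$.

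\section{Model}\label{s:model}

\subsection{Individual Decisions}

Men and women have permanent types $x$ and $y$, drawn from finite sets, with fixed positive masses. They discount the future by $\beta\in(0,1)$. A \emph{household} is a single person or a couple $(x,y,j)$ with $j\ge1$. In each period, every household takes part in exactly one of the following \emph{events}.
\begin{enumerate}
\item A single stays alone, with surplus zero.
\item Two singles spend the period together without commitment and remain single. This option may be open to some or all pairs of types, with any surplus.
\item A pair makes a feasible move $j\to j'$ other than $0\to0$, with surplus
\begin{equation}\label{e:surplus}
\phi_{xy}(j')-c(j,j')-c_{xy}(j,j').
\end{equation}
\end{enumerate}
The third case covers entering, keeping, converting and dissolving a union. The flow surpluses $\phi_{xy}$ are arbitrary, with $\phi_{xy}(0)=0$. The couple-specific cost $c_{xy}$ is any finite reversible matrix with zero diagonal. We call this a \emph{market on the menu} $c$.

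Utility is transferable. Each period, a household draws an independent centred Gumbel shock for each event open to it. The scale is $\sigma_x>0$ or $\sigma_y>0$ for singles and $\sigma_x+\sigma_y$ for couples.\footnote{The same choice probabilities result if each spouse draws his or her own shocks and transfers clear each option separately, as in the two-sided logit model.}

\subsection{The Population Perspective}

The following notation is more general than we need for menus. There are finitely many household types $i$, with scales $\sigma_i>0$, and finitely many events $k$, with surpluses $\Phi_k$. Event $k$ turns a nonempty set $o(k)$ of household types into a nonempty set $d(k)$. Let $O$ and $P$ be the incidence matrices of $o$ and $d$. If $\mu_t\ge0$ lists the masses of events at date $t$, then the masses of households satisfy
\[
m_t=O\mu_t,\qquad m_{t+1}=P\mu_t .
\]
We call such a sequence $(\mu_t)$ a plan. Let $Z$ be the range of $P-O$. The state space $\M$ is the set of nonnegative vectors in a fixed translate of $Z$.

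\begin{ass}\label{a:1}
(a) Every type $i$ has a stay event with $o(k)=d(k)=\{i\}$.
(b) $\sum_{i\in o(k)}\sigma_i=\sum_{i\in d(k)}\sigma_i=:\sigma_k$ for every $k$.
(c) From every state in $\M$, some plan reaches a strictly positive state.
\end{ass}

By (b), $\sigma\cdot m$ is constant on $\M$, so $\M$ is compact. Markets on a menu satisfy Assumption~\ref{a:1}, and there $\M$ consists of all states with the given numbers of men and women of each type. The general notation also allows individual traits to change by choice, such as a role acquired in marriage and kept after divorce.

Let $U_{it}$ be the value of a household. The participants in event $k$ divide $\Phi_k+\beta\sum_{i\in d(k)}U_{i,t+1}$. By the logit formula, the share of participant $i$ equals $U_{it}+\sigma_i\log(\mu_{kt}/m_{it})$. Adding up the shares gives
\begin{equation}\label{e:foc}
\sigma_k\log\mu_{kt}=\Phi_k+\sum_{i\in o(k)}\big(\sigma_i\log m_{it}-U_{it}\big)+\beta\sum_{i\in d(k)}U_{i,t+1}.
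\end{equation}
Write $E(\mu)=\sum_k\sigma_k\mu_k\log\mu_k$ and $S(m)=\sum_i\sigma_im_i\log m_i$. Equations \eqref{e:foc} are the first-order conditions of the planner's problem
\begin{equation}\label{e:bell}
Q(m)=\max_{\mu\ge0,\ O\mu=m}\big\{r(\mu)+\beta Q(P\mu)\big\},\qquad r(\mu)=\Phi\cdot\mu-E(\mu)+S(O\mu).
\end{equation}
Following \citet{CFG} and \citet{HK}, we take an \emph{equilibrium path} to be an optimal plan for \eqref{e:bell}. There is exactly one from each initial state (Lemma~\ref{l:basic}). A \emph{stationary equilibrium} is a constant equilibrium path. Exogenous transition kernels, as used in those papers, correspond to a general nonnegative matrix $P$.

\begin{dfn}\label{d:rev}
A market is \emph{reversible} if there are an involution $k\mapsto\bar k$ of the events, with $o(\bar k)=d(k)$, and a vector $h$ such that
\[
\Phi_k-\Phi_{\bar k}=2\sum_{i\in d(k)}h_i-2\sum_{i\in o(k)}h_i\qquad\text{for all }k .
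\]
We write $\bar\mu_k=\mu_{\bar k}$ for the time reversal of $\mu$.
\end{dfn}

Every market on a reversible menu is reversible. To see this, let $\chi_{xy}$ be the function of Definition~\ref{d:menu} for $c+c_{xy}$, with $\chi_{xy}(0)=0$. Then take $h=0$ for singles and $h=(\phi_{xy}(j)-\chi_{xy}(j))/2$ for couples.

\section{Results}\label{s:res}

\subsection{Reversible Markets}

Discounting enters the long run through the single number
\[
\gamma=\frac{1-\beta}{1+\beta}.
\]

\begin{thm}[Global stability]\label{t:main}
Consider a reversible market satisfying Assumption~\ref{a:1}, and any $\beta\in(0,1)$.
\begin{enumerate}
\item[(a)] There is exactly one stationary equilibrium $\mu^*$. It is strictly positive, and it is the unique solution of the concave programme
\begin{equation}\label{e:static}
\max\big\{\Phi\cdot\mu-E(\mu)+(1-\gamma)S(m)+2\gamma\,h\cdot m\ :\ \mu=\bar\mu\ge0,\ m=O\mu\in\M\big\}.
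\end{equation}
\item[(b)] Along every equilibrium path, the function
\[
H(m)=Q(m)-\frac{S(m)-2h\cdot m}{1+\beta}
\]
increases strictly at each date with $m_t\ne m^*:=O\mu^*$.
\item[(c)] There are $C<\infty$ and $\rho<1$ such that $|\mu_t-\mu^*|\le C\rho^t$ from every initial state in $\M$.
\item[(d)] Uniqueness of the stationary equilibrium and exponential convergence to it persist for all $(\Phi',P')$ sufficiently close to $(\Phi,P)$, provided $P'\ge0$ and the range of $P'-O$ lies in $Z$.
\end{enumerate}
\end{thm}

The idea is that the planner can always undo the last period, by divorcing the couples who have just married and remarrying those who have just divorced. With welfare adjusted as in (b), undoing a step pays exactly as much as taking it. This forces $H$ to rise. Part (d) extends the conclusion to small amounts of irreversibility, of exogenous separation, and of death with replacement by singles of the same type.

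\subsection{Irreversible Markets}

No other menu offers the same guarantee.

\begin{thm}[Characterisation]\label{t:iff}
For a menu $c$, the following are equivalent.
\begin{enumerate}
\item[(i)] The menu is reversible.
\item[(ii)] Every market on the menu has exactly one stationary equilibrium, for every $\beta\in(0,1)$.
\item[(iii)] In every market on the menu and for every $\beta\in(0,1)$, all equilibrium paths converge to a common limit.
\end{enumerate}
If the menu is not reversible, then for every $\beta$ close enough to one there is a market on it, with one type of man and two types of women, that has at least two stationary equilibria. For the cohabitation-first menu this holds for every $\beta>1/2$.
\end{thm}

The mechanism concerns long-lasting unions. Under reversibility, the stocks of all such unions respond to the partners' outside options with the same elasticity, once measured in units of the couple's taste scale. Irreversibility makes these elasticities differ. The proof uses the gap to build a second self-sustaining allocation of the same population.

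When transitions are left unrestricted, much more can happen. In the logit model of \citet{CFG}, each man and woman either matches or stays single, and then draws a new type from a kernel that depends on the match. Let $\Delta$ be the set of probability vectors on $\{1,\dots,d\}$.

\begin{thm}[Unrestricted kernels]\label{t:any}
Let $f:\Delta\to\Delta$ be continuous, $\beta\in(0,1)$ and $\epsilon>0$. There is such a market, with $d$ male types, unit masses on both sides, unit scales and the same surplus for all matches, with the following property. For some step $\tau>0$ and date $t_0\ge1$ with $\tau t_0<\epsilon$, the distribution $x_t$ of male types satisfies
\[
\big|x_{t+1}-x_t-\tau\,(f(x_t)-x_t)\big|_1\le\epsilon\tau\qquad(t\ge t_0)
\]
on every equilibrium path. Before $t_0$ it moves by less than $2\epsilon$.
\end{thm}

Equilibrium paths thus follow the differential equation $\dot x=f(x)-x$, for any $f$. If it has many attracting points, the market has as many separate long-run regions. If it points into an annulus and rotates there, paths that start inside circle forever. Neither concavity of the planner's problem nor patience at any fixed level rules this out.

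\subsection{Counterfactuals}

Consider a market on a reversible menu, and designate some of its forms as marriages. Let $c_d$ be a divorce cost, charged on every move from a married form to an unmarried one. Let $s$ be a per-period subsidy to married couples. Changing either preserves reversibility. For a flow $\mu=\bar\mu$, write $N$ for the stock of married couples, $D$ for the flow of divorces, and $\lambda=D/N$ for the divorce hazard.

\begin{thm}[Divorce costs]\label{t:div}
Let $\mu^0$ and $\mu^1$ be the stationary equilibria before and after $c_d$ falls by $\psi>0$.
\begin{enumerate}
\item[(a)] Over the feasible set of \eqref{e:static}, $\mu^1$ uniquely maximises
\[
\psi\,(D-\gamma N)-\sum_k\sigma_k\mu_k\log\frac{\mu_k}{\mu^0_k}+(1-\gamma)\sum_i\sigma_im_i\log\frac{m_i}{m^0_i}.
\]
\item[(b)] $D^1-D^0\ge\gamma\,(N^1-N^0)$. In particular, if $\lambda^1<\gamma$ then
\[
\frac{N^1}{N^0}\le\frac{\gamma-\lambda^0}{\gamma-\lambda^1}.
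\]
\item[(c)] Across stationary equilibria, $(1+\gamma)\,\partial N/\partial c_d=\gamma\,\partial N/\partial s-\partial D/\partial s$.
\item[(d)] Suppose there is one type on each side, in equal masses, marriage is the only form of union, and there are no uncommitted matches. Let $p$ be the probability that a single marries in a given period. Then $\partial N/\partial c_d<0$ if and only if $\lambda>1-\beta+\beta p$.
\end{enumerate}
\end{thm}

Part (a) identifies the long-run counterfactual from one stationary table of flows, given the scales, $\beta$ and $\psi$. It requires neither estimating the surplus nor solving a dynamic programme. It also shows that in the long run a divorce cost acts as a tax on turnover together with a subsidy, at rate $\gamma$, on the married stock. By (c), marginally looser ties sustain marriage exactly when a marriage subsidy would generate more than $\gamma$ extra divorces per period for each extra married couple.

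\subsection{Discussion}

Part (b) is restrictive at ordinary parameter values. Take annual periods and $\beta=0.9$, so that $\gamma=1/19$. Suppose, for illustration, that a reform raises the long-run divorce hazard from $1\%$ to $1.13\%$. The married stock then rises by at most $3.2\%$, whatever the types, surpluses and roles. In the homogeneous market of part (d), cheaper divorce raises the stock only if the average marriage lasts less than ten years.

\citet{HK} simulate an increase of more than $50\%$. Our bound does not contradict their calculation. Their market is not reversible, has demographic turnover, and takes entry into marriage from a kernel estimated separately for each regime. The bound does show that, at hazards like those above, an effect of this size cannot be the long-run optimising response of a reversible market.

Our positive results have limits. They use Gumbel shocks whose scales do not change with marital status. They do not cover ageing, and they cover demographic turnover only within the unquantified neighbourhood of Theorem~\ref{t:main}(d). Theorem~\ref{t:iff} concerns guarantees for a whole menu, so a particular irreversible market may still be stable.

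\section{Conclusion}\label{s:con}

A menu of unions guarantees the marriage market a well-defined long run exactly when it is reversible. In that case convergence is global at any discount factor, and long-run policy analysis reduces to a static problem. Otherwise, long-run predictions can depend on initial conditions even though the market is efficient. A natural next step is to find explicit conditions for stability in life-cycle models, where ageing makes some irreversibility unavoidable.

\appendix
\section{Appendix: Modelling Details}

\subsection{General Model}

Let $\mathcal F=\{\mu\ge0:O\mu\in\M\}$, a compact polytope. With $m=O\mu$,
\begin{equation}\label{e:cond}
E(\mu)-S(m)=\sum_k\sum_{i\in o(k)}\sigma_i\,\mu_k\log\frac{\mu_k}{m_i}.
\end{equation}
Each term is jointly convex in $(\mu_k,m_i)$, so $r$ is concave. The function $E$ is strongly convex on $\mathcal F$.

\begin{lem}\label{l:basic}
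(a) For any $P\ge0$ with $P\mathcal F\subseteq\M$, the maximiser in \eqref{e:bell} is unique. The maximiser and $Q$ are continuous in $(m,\Phi,P)$.

(b) Under Assumption~\ref{a:1}, every equilibrium path has $\mu_t>0$ for all large $t$.

(c) If $\mu>0$, $O\mu=P\mu$, and \eqref{e:foc} holds with a constant vector $U$, then $\mu$ is a stationary equilibrium.
\end{lem}

\begin{proof}
(a) The set $\{\mu\ge0:O\mu=m\}$ is a nonempty polytope that varies continuously with $m$. The contraction mapping theorem and Berge's theorem give continuity of $Q$ in $(m,\Phi,P)$. Since $r$ is concave and the constraints are linear, $Q$ is concave in $m$. On each feasible set $r$ is strictly concave, so the maximiser is unique and hence continuous.

(b) We claim that the optimal plan $(\mu_t)$ uses, at each date, every event used at that date by any plan $(\mu'_t)$ from the same state. Otherwise let $t$ be the first date with $\mu'_{kt}>0=\mu_{kt}$ for some $k$. For $i\in o(k)$ we have $m'_{it}>0$, and so $m_{it}>0$ by the choice of $t$. Mix the two plans with weight $\epsilon$ on the second. The terms of \eqref{e:cond} for $k$ at date $t$ yield a gain of order $\epsilon\log(1/\epsilon)$. By concavity, all other terms together lose at most $O(\epsilon)$. This contradicts optimality. By Assumption~\ref{a:1}(a) and (c), some plan uses all events at all large dates, which proves (b).

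(c) Equation \eqref{e:foc} says that $\nabla r(\mu)=O^\top U-\beta P^\top U$. For any plan from $m=O\mu$, concavity gives
\[
r(\mu'_t)-r(\mu)\le U\cdot(m'_t-m)-\beta\,U\cdot(m'_{t+1}-m).
\]
The discounted sum of the right-hand sides is zero.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

\paragraph{Step 1: a symmetric objective.}
Put $g(m)=(S(m)-2h\cdot m)/(1+\beta)$, so that $H=Q-g$. With $m=O\mu$ and $m'=P\mu$, define
\[
W(\mu)=r(\mu)+\beta g(m')-g(m).
\]
The added terms telescope, so $H(m_0)$ is the maximum of $\sum_t\beta^tW(\mu_t)$ over plans, and the optimal plans are unchanged. Let $\Phi^s=(\Phi+\bar\Phi)/2$. Definition~\ref{d:rev} gives $\Phi\cdot\mu=\Phi^s\cdot\mu+h\cdot(m'-m)$, and hence
\[
W(\mu)=\Phi^s\cdot\mu-E(\mu)+\frac{1-\gamma}2\big(S(m)+S(m')\big)+\gamma\,h\cdot(m+m').
\]
Reversal maps $\mathcal F$ to itself and swaps $m$ with $m'$. It preserves $E$ by Assumption~\ref{a:1}(b). Therefore $W(\bar\mu)=W(\mu)$. Up to linear terms,
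\[
-W=\gamma E+\frac{1-\gamma}2\big[(E-S\circ O)+(E-S\circ P)\big].
\]
Both brackets are convex, by \eqref{e:cond} applied to $\mu$ and to $\bar\mu$. So $W$ is strongly concave on $\mathcal F$.

Let $\mu^*$ be its unique maximiser. By symmetry $\mu^*=\bar\mu^*$, so $\mu^*$ solves \eqref{e:static} and $O\mu^*=P\mu^*=m^*$. Repeating $\mu^*$ forever attains the upper bound $H^*=W(\mu^*)/(1-\beta)$. Thus $\mu^*$ is a stationary equilibrium, and $\mu^*>0$ by Lemma~\ref{l:basic}(b).

\paragraph{Step 2: linear algebra.}
Let $T=\{\xi:O\xi\in Z\}$. It contains $\ker O$, $\ker P$ and all differences of elements of $\mathcal F$, and $PT\subseteq Z$. For an event $k$, let $\xi$ be the unit vector $e_k$ minus the unit vectors of the stay events of the types in $o(k)$. Then $O\xi=0$ and $P\xi=(P-O)e_k$. Hence $P(\ker O)=Z$, and by reversal $O(\ker P)=Z$. It follows that
\begin{equation}\label{e:lin}
T=\ker O+\ker P,\qquad (O,P):T\to Z\times Z\ \text{ is onto}.
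\end{equation}

\paragraph{Step 3: $H$ increases.}
Take an equilibrium path. The reversed flow $\bar\mu_0$ is feasible at $m_1$ and leads to $m_0$. So
\[
H(m_0)=W(\mu_0)+\beta H(m_1),\qquad H(m_1)\ge W(\mu_0)+\beta H(m_0).
\]
Subtracting gives $(1+\beta)\big(H(m_1)-H(m_0)\big)\ge0$.

Suppose equality holds. Then $\bar\mu_0$ is optimal at $m_1$, so by uniqueness the path alternates between $\mu_0$ and $\bar\mu_0$. Both are positive, by Lemma~\ref{l:basic}(b). For $\xi\in\ker O$, add a small multiple of $\xi$ at date $0$ and the same multiple of $\bar\xi$ at date $1$. This is feasible and leaves $m_2$ unchanged, because $O\bar\xi=P\xi$ and $P\bar\xi=0$. Optimality and the symmetry of $W$ give
\[
0=\nabla W(\mu_0)\cdot\xi+\beta\,\nabla W(\bar\mu_0)\cdot\bar\xi=(1+\beta)\,\nabla W(\mu_0)\cdot\xi .
\]
So $\nabla W(\mu_0)\perp\ker O$. The same argument at dates $1$ and $2$ gives $\nabla W(\bar\mu_0)\perp\ker O$, that is, $\nabla W(\mu_0)\perp\ker P$. By \eqref{e:lin}, $\nabla W(\mu_0)\perp T$. Concavity now implies $\mu_0=\mu^*$. This proves (b), and with it the uniqueness in (a).

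\paragraph{Step 4: uniform convergence.}
The sequence $H(m_t)$ is monotone and bounded. By continuity, $H$ takes the same value at any limit point of $(m_t)$ and at that point's successor. By Step 3 the limit point is $m^*$. So $H(m_t)$ increases to $H^*$, and by Dini's theorem it does so uniformly in $m_0$. Since $H^*-H(m_t)\ge W(\mu^*)-W(\mu_t)$, we get $\mu_t\to\mu^*$ uniformly in $m_0$.

\paragraph{Step 5: rate and robustness.}
Let $\pi=(\Phi',P')$ be as in (d), let $r_\pi$ be the corresponding period welfare, and write $\pi_0=(\Phi,P)$. Keep $g$ as in Step 1. For $m,m'\in\M$ near $m^*$ and $\pi$ near $\pi_0$, define
\[
\Psi_\pi(m,m')=\max\{r_\pi(\mu):O\mu=m,\ P'\mu=m'\}+\beta g(m')-g(m).
\]
At $(m^*,m^*,\pi_0)$ the maximiser is $\mu^*>0$, the constraints are onto by \eqref{e:lin}, and the Hessian of $r$ is negative definite on $\ker O$. By the implicit function theorem and concavity, the maximiser and $\Psi_\pi$ are smooth in $(m,m',\pi)$ nearby.

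The function $\Psi_{\pi_0}$ is a partial maximum of $W$, so it is symmetric and strongly concave. Its Hessian on $Z\times Z$ at $(m^*,m^*)$ therefore has the form $-\left(\begin{smallmatrix}A&B\\B&A\end{smallmatrix}\right)$, with $A$ and $B$ symmetric and $A\pm B$ positive definite. In the norm $\|v\|^2=v^\top Av$, this means $\|A^{-1}B\|<1$.

An equilibrium path of $\pi$ that stays near $m^*$ satisfies the Euler equation
\[
\partial_2\Psi_\pi(m_{t-1},m_t)+\beta\,\partial_1\Psi_\pi(m_t,m_{t+1})=0 .
\]
By the mean value theorem, the difference $v_t$ of two such paths satisfies
\[
(B+R_{1t})v_{t-1}+\big((1+\beta)A+R_{2t}\big)v_t+(\beta B+R_{3t})v_{t+1}=0,
\]
where the matrices $R_{\cdot t}$ are uniformly small when the neighbourhoods are small. We can thus fix $\rho<1$, an open neighbourhood $\mathcal U$ of $m^*$ and a neighbourhood of $\pi_0$, such that paths staying in $\mathcal U$ obey $\|v_t\|\le\rho\max(\|v_{t-1}\|,\|v_{t+1}\|)$. Consequently
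\[
\sup_{t'\ge t+1}\|v_{t'}\|\le\rho\,\sup_{t'\ge t}\|v_{t'}\| .
\]

By Step 4, there is a date $t_1$ at which every path of $\pi_0$ lies in $\mathcal U$. By Lemma~\ref{l:basic}(a) and compactness, the same holds for $\pi$ near $\pi_0$. Every state of a path is itself an initial state, so all paths lie in $\mathcal U$ at all dates $t\ge t_1$. Any two paths therefore differ by at most $C\rho^t$. Comparing a path with its own shift shows that it converges exponentially. The limit is stationary by continuity, and it is the same for all paths. Flows converge at the same rate, being smooth functions of $(m_t,m_{t+1})$. This proves (c) and (d). \qed

\subsection{Proof of Theorem~\ref{t:iff}}

Theorem~\ref{t:main} gives (i)$\Rightarrow$(iii), and (iii)$\Rightarrow$(ii) follows from continuity of the policy. It remains to construct two stationary equilibria on a menu that is not reversible. Write $b=\beta/(1-\beta)$.

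\paragraph{Step 1: flows on the menu.}
For $\vartheta>0$ and a finite symmetric matrix $\xi$, give each move $j\to j'$ with $j\ne j'$ the rate $\exp(-(c(j,j')+\xi(j,j'))/\vartheta)$. This Markov chain is irreducible. Let $\varpi$ be its invariant measure with $\varpi_0=1$. Let $F_{jj'}$ be $\varpi_j$ times the rate, and put $F_{jj}=0$. We call $F$ \emph{$\vartheta$-admissible}. It is balanced: $F_j:=\sum_lF_{jl}=\sum_lF_{lj}$. Define $(\eta_j)_{j\ge1}$ by
\begin{equation}\label{e:eta}
F_j\eta_j-\sum_{l\ge1}F_{lj}\eta_l=F_{0j}-F_{j0}\qquad(j\ge1).
\end{equation}
The matrix of this system is strictly diagonally dominant by columns, since $F_{j0}>0$. Summing over $j$ gives $\sum_jF_{j0}\eta_j=0$. Hence some $\eta_j\le0$ always, and some $\eta_j>0$ unless $F_{0j}=F_{j0}$ for all $j$.

Some $2$-admissible $F$ has an $\eta_j>0$. If not, $F_{0j}=F_{j0}$ for all $j$ and all $\xi$, so $\varpi_j=\exp((c(j,0)-c(0,j))/2)$ does not depend on $\xi$. For $j,j'\ge1$, varying $\xi(j,j')$ then rescales $F_{jj'}-F_{j'j}$ and leaves all other flows unchanged. Balance at $j$ forces $F_{jj'}=F_{j'j}$. So $F$ is symmetric, which makes $c$ reversible, a contradiction.

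Call this flow $F^{(3)}$. Choose $\kappa\in(0,2)$ with $\kappa>2-\max_j\eta_j$, and take any $\beta$ with
\begin{equation}\label{e:b}
b\,(2-\kappa)>1 .
\end{equation}
For the cohabitation-first menu, \eqref{e:eta} gives $\eta_1=F_{12}/(F_{10}+F_{12})$, which tends to $1$ as $\xi(0,1)\to\infty$. There \eqref{e:b} can be met for every $b>1$, that is, for every $\beta>1/2$.

\paragraph{Step 2: a first stationary equilibrium.}
Take men of type $1$ and women of types $2$ and $3$, with $\sigma_1=\sigma_3=1$ and $\sigma_2=\sigma$. For $y=2,3$, the couple scale is $\vartheta_y=1+\sigma_y$. Let $F^{(2)}$ be $\vartheta_2$-admissible. Given positive weights $(\omega^y_j)_{j\ge1}$ summing to one, put $\kappa_y=\sum_j\omega^y_j(2-\eta^y_j)$, where $\eta^y$ solves \eqref{e:eta} for $F^{(y)}$. We can make $\kappa_3<\kappa$, and we can make $\kappa_2$ exceed any given number below $2$. By \eqref{e:b}, we can therefore choose $\sigma$ small, $0<p_2<p_1<1$ with $p_2$ near $0$ and $p_1$ near $1$, and the weights, so that
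\begin{equation}\label{e:choice}
\kappa_3<\kappa,\qquad b\big[\kappa_2(p_1-p_2)-(1+\sigma)\kappa p_1\big]>1+\sigma .
\end{equation}

Given $n_2,n_3,a_3>0$ and a small $\epsilon>0$, define a flow $\mu$ as follows.
\begin{itemize}
\item A unit mass of uncommitted matches joins types $1$ and $2$. Types $1$ and $3$ do not have this option.
\item A mass $a_i$ of type $i$ stays alone, where $a_i=1/p_i-1$ for $i=1,2$.
\item There are $n_y\omega^y_j$ couples $(1,y,j)$. For $j\ne j'$, a mass $\epsilon F^{(y)}_{jj'}$ of pairs $(1,y)$ moves from $j$ to $j'$. All other couples stay.
\end{itemize}
Then $\mu>0$ and $O\mu=P\mu$. Let $s_i$ be the resulting mass of singles of type $i$. Set $U_i=\sigma_i\log(s_i/a_i)/(1-\beta)$ for singles and $U=0$ for couples, and \emph{define} $\Phi$ by \eqref{e:foc}. Staying alone then has surplus zero.

For a given pair and a two-way move, \eqref{e:foc} shows that $\Phi(j,j')-\Phi(j',j)$ equals $\vartheta\log(F_{jj'}/F_{j'j})$ plus a difference of the form $\chi(j')-\chi(j)$. By admissibility, it therefore equals $c(j',j)-c(j,j')$ plus such a difference. Put $\phi(j)=\Phi(j,j)$ for $j\ge1$. Then $\phi(j')-c(j,j')-\Phi(j,j')$, defined on feasible moves, extends to a finite reversible matrix with zero diagonal. So $\Phi$ has the form \eqref{e:surplus}, and we have a market on the menu. By Lemma~\ref{l:basic}(c), $\mu$ is a stationary equilibrium of it.

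\paragraph{Step 3: equations for a second one.}
We seek flows $\mu_ke^{z_k}$ and values $U+\delta U$. For singles of type $i$, let $\zeta_i$ be the log-change in their mass, $\alpha_i$ the log-change in the mass staying alone, and $u_i=(1-\beta)\delta U_i$. For the pair $(1,y)$, suppressing $y$, let $\nu_j$ be the log-change in the stock of form $j\ge1$, and put
\[
G_j=\delta U_{(1,y,j)}-\delta U_1-\delta U_y,\quad G_0=0,\quad \hat u=u_1+u_y,\quad \hat\alpha=\frac{\alpha_1+\sigma_y\alpha_y}{\vartheta}.
\]
The new flows satisfy \eqref{e:foc} with the same $\Phi$ exactly when
\[
\zeta_i=\alpha_i+\frac{u_i}{\sigma_i},\qquad z_{0j}=\hat\alpha+\frac{\beta G_j}{\vartheta},\qquad z_{jj'}=\nu_j+\frac{\beta G_{j'}-G_j-\hat u}{\vartheta}\quad(j\ge1),
\]
where $z_{00}$ refers to the uncommitted match. Take these as definitions of $\zeta$ and $z$. Let $q_{jj'}$ be the share of form-$j$ couples who choose $j'$ under $\mu$, and put $\Gamma_y=\sum_j\omega^y_j(e^{\nu^y_j}-1)$. The new flows are a stationary equilibrium for the same population if
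\begin{align}
&s_ie^{\zeta_i}=a_ie^{\alpha_i}+\mathbf 1_{i\ne3}\,e^{z^{(2)}_{00}}+\epsilon\sum_{y:\,i\in\{1,y\}}\ \sum_{j\ge1}F^{(y)}_{0j}e^{z^{(y)}_{0j}},\label{e:E1}\\
&\sum_{j'}q_{jj'}\,e^{(\beta G_{j'}-G_j-\hat u)/\vartheta}=1\qquad(j\ge1),\label{e:E2}\\
&\sum_lF_{jl}e^{z_{jl}}=\sum_lF_{lj}e^{z_{lj}}\qquad(j\ge1),\label{e:E3}\\
&s_y(e^{\zeta_y}-1)+n_y\Gamma_y=0\quad(y=2,3),\qquad s_1(e^{\zeta_1}-1)+n_2\Gamma_2+n_3\Gamma_3=0.\label{e:E4}
\end{align}
Equations \eqref{e:E1} and \eqref{e:E2} say that the flows add up to the masses. Equation \eqref{e:E3} balances each form, and summing it over $j$ balances the singles. Equation \eqref{e:E4} keeps the number of people of each type fixed. We will fix $\alpha$ and solve for $(u,G,\nu,n_2,n_3,a_3)$.

\paragraph{Step 4: the solution at $\epsilon=0$.}
At $\epsilon=0$ we have $s_1=1/p_1<s_2=1/p_2$, $s_3=a_3$ and $q_{jj}=1$. Equation \eqref{e:E1} gives $u_3=0$ and
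\[
u_i=\sigma_i\log\big(1-p_i+p_ie^{z^{(2)}_{00}-\alpha_i}\big)\qquad(i=1,2).
\]
Equation \eqref{e:E2} gives $G_j=-\hat u/(1-\beta)$ for $j\ge1$. With $v=b\hat u/\vartheta$, equation \eqref{e:E3} becomes
\[
\Big(\sum_{l\ge1}F_{jl}+e^vF_{j0}\Big)e^{\nu_j}-\sum_{l\ge1}F_{lj}e^{\nu_l}=e^{\hat\alpha-v}F_{0j}.
\]
This is a nonsingular linear system in $(e^{\nu_j})$, again by diagonal dominance. It is solved by $\nu=0$ when $\hat\alpha=v=0$. Linearising and using \eqref{e:eta}, we find to first order
\[
\nu_j=\hat\alpha-(2-\eta_j)v,\qquad\text{so that}\qquad\Gamma_y=\hat\alpha-\kappa_yv .
\]

Let $\theta=\sigma/(1+\sigma)$ and $\ell=\kappa b\theta p_1>0$, and fix $0<\delta<(\kappa-\kappa_3)b\theta p_1$. For a small $w>0$, set
\[
\alpha_1=-\ell w,\qquad\alpha_2=-(\ell+1)w,\qquad\alpha_3=\delta w .
\]
Up to $O(w^2)$ we have $u_1=-\theta p_1w$ and $u_2=\theta p_2w$, and therefore
\begin{align*}
\zeta_1&=-(\ell+\theta p_1)\,w,\qquad\zeta_2=-\big(\ell+1-(1-\theta)p_2\big)\,w,\\
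2\Gamma_3&=\big[\delta-(\kappa-\kappa_3)b\theta p_1\big]\,w,\\
(1+\sigma)\Gamma_2&=\theta\big\{b\,[\kappa_2(p_1-p_2)-(1+\sigma)\kappa p_1]-(1+\sigma)\big\}\,w .
\end{align*}
By \eqref{e:choice}, we can fix $w$ so small that $\zeta_2<\zeta_1<0<\zeta_3$ and $\Gamma_3<0<\Gamma_2$. Then \eqref{e:E4} is a nonsingular linear system in $(n_2,n_3,a_3)$, with solution
\[
n_2=\frac{s_2(1-e^{\zeta_2})}{\Gamma_2},\qquad n_3=\frac{s_2(1-e^{\zeta_2})-s_1(1-e^{\zeta_1})}{-\Gamma_3},\qquad a_3=\frac{-n_3\Gamma_3}{e^{\zeta_3}-1}.
\]
All three numbers are positive.

\paragraph{Step 5: positive $\epsilon$.}
The system \eqref{e:E1}--\eqref{e:E4} is smooth in $\epsilon$ and the unknowns. At the solution just found, its Jacobian with respect to the blocks $u$, $G$, $\nu$ and $(n_2,n_3,a_3)$ is block triangular. (Equation \eqref{e:E1} for $i=3$ has zero derivative in $a_3$, because $u_3=0$.) The diagonal blocks are invertible, as Step 4 shows. The implicit function theorem gives a solution with $n_2,n_3,a_3>0$ for all small $\epsilon>0$. By Lemma~\ref{l:basic}(c), both $\mu$ and $(\mu_ke^{z_k})$ are then stationary equilibria of the same market. They differ because $\alpha\ne0$. \qed

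\subsection{Proof of Theorem~\ref{t:any}}

All norms are $\ell^1$. A woman's type is a list $w\in\{1,\dots,d\}^n$, with empirical distribution $\hat w\in\Delta$. Let $y_t$ be the distribution of female types. Singles keep their types. With probability $a$, a matched woman replaces a uniformly chosen entry of her list by her partner's type. With probability $\tau\le a$, a matched man redraws his type from $f(\hat w)$, where $w$ is his partner's type. Every match has surplus $\Phi$. By the law of large numbers and uniform continuity, we can fix $n$ such that
\begin{equation}\label{e:bern}
\Big|\sum_wx^{\otimes n}(w)f(\hat w)-f(x)\Big|\le\epsilon/3\qquad\text{for all }x\in\Delta .
\end{equation}

\paragraph{Step 1: matching is almost random.}
Let $\delta>0$. We claim that, for suitable $\Phi$ and $a$ and for all $\tau\le a$, the equilibrium matching at every state $(x,y)$ is within $\delta$ of $x\otimes y$.

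First consider the static maximiser of $r$ at a given state. The entropy part of $r$ is bounded, so the mass of singles tends to zero as $\Phi\to\infty$. The entropy part is also at least its value at $x\otimes y$, since $x\otimes y$ has the largest possible number of matches. Among matchings without singles, $x\otimes y$ uniquely maximises entropy. By compactness, the static maximiser converges to $x\otimes y$ uniformly in the state. Fix $\Phi$ so that it is within $\delta/2$.

Let $R(m)$ be the static maximum, which is uniformly continuous. Under any plan the state moves by at most $4a$ per period. As $a\to0$, any plan therefore yields at most $r(\mu_0)+\beta R(m_0)/(1-\beta)+o(1)$. Static maximisation at every date yields $R(m_0)/(1-\beta)-o(1)$. Both errors are uniform in $m_0$ and $\tau\le a$. Hence in equilibrium $r(\mu_0)\ge R(m_0)-o(1)$. By compactness, $\mu_0$ is within $\delta/2$ of the static maximiser once $a$ is small. This proves the claim.

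\paragraph{Step 2: the lists sample the men.}
Let $L(x)$ be the Markov matrix that, with probability $a$, replaces a uniformly chosen entry of the list by a draw from $x$. By Step 1,
\begin{equation}\label{e:steps}
\Big|x_{t+1}-x_t-\tau\Big(\sum_wy_t(w)f(\hat w)-x_t\Big)\Big|\le2\tau\delta,\qquad|y_{t+1}-y_tL(x_t)|\le2a\delta .
\end{equation}
Let $K\ge1$ and $t_0=\lceil K/a\rceil\le2K/a$. In $t_0$ steps of $L(x)$, every entry is replaced, except with probability at most $ne^{-K/n}$. So $|yL(x)^{t_0}-x^{\otimes n}|\le2ne^{-K/n}$ for every $y$. Over $t_0$ periods, $x$ moves by at most $2\tau t_0$, which changes each row of $L(x)$ by at most $2a\tau t_0$. Markov matrices do not expand the norm, so for $t\ge t_0$
\[
|y_t-x_t^{\otimes n}|\le2ne^{-K/n}+4K(\delta+\tau t_0).
\]
Choose $K$, then $\delta\le\epsilon/6$, then $\Phi$ and $a$ as in Step 1, and finally $\tau$, so that this bound is at most $\epsilon/3$ and $\tau t_0<\epsilon$. Combining it with \eqref{e:bern} and \eqref{e:steps} proves the theorem. \qed

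\subsection{Proof of Theorem~\ref{t:div}}

Let $\iota$ and $\iota'$ indicate that a pair is married before and after an event. The divorce cost and the subsidy add to $\Phi$ the amount
\[
-c_d\,\iota(1-\iota')+s\,\iota'=\Big[-\frac{c_d}2|\iota'-\iota|+\frac s2(\iota+\iota')\Big]+\frac{c_d+s}2(\iota'-\iota).
\]
The square bracket is invariant under reversal. So the market stays reversible, with $h$ raised by $(c_d+s)/2$ for married couples. The objective of \eqref{e:static} therefore depends on $(c_d,s)$ through the term
\begin{equation}\label{e:pol}
c_d\,(\gamma N-D)+(1+\gamma)\,sN .
\end{equation}

(a) Expand the pre-reform objective around its maximiser $\mu^0>0$. The first-order term vanishes on the feasible set. Since $\sum_k\sigma_k\mu_k=\sum_i\sigma_im_i$ is constant there, the remainder is exactly the last two terms of the expression in (a). By \eqref{e:pol}, the reform adds $\psi(D-\gamma N)$.

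(b) Those last two terms have a nonpositive sum, which is zero at $\mu^0$. Optimality of $\mu^1$ gives $D^1-\gamma N^1\ge D^0-\gamma N^0$. Substituting $D=\lambda N$ yields the ceiling.

(c) The maximiser of \eqref{e:static} is positive and the objective is strongly concave, so the value $\Omega(c_d,s)$ is smooth. By \eqref{e:pol} and the envelope theorem, $\partial\Omega/\partial c_d=\gamma N-D$ and $\partial\Omega/\partial s=(1+\gamma)N$. Now equate the cross derivatives.

(d) Normalise the mass of each side to one. A symmetric flow is determined by $(D,N)$, and $p=D/(1-N)$. With $\varphi(z)=z\log z$, the objective of \eqref{e:static} is $c_d(\gamma N-D)-(\sigma_x+\sigma_y)V(D,N)$ plus linear terms that do not involve $c_d$, where
\[
V=\varphi(1-N-D)+2\varphi(D)+\varphi(N-D)-(1-\gamma)\big[\varphi(1-N)+\varphi(N)\big].
\]
The Hessian of $V$ is positive definite. By Cramer's rule, $\partial N/\partial c_d$ has the sign of $\gamma V_{DD}+V_{DN}$. Direct calculation gives
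\[
D\,V_{DD}=\frac{2-p-\lambda}{(1-p)(1-\lambda)},\qquad D\,V_{DN}=\frac{p-\lambda}{(1-p)(1-\lambda)}.
\]
Finally, $\gamma(2-p-\lambda)+p-\lambda=2(1-\beta+\beta p-\lambda)/(1+\beta)$. \qed

\end{document}
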